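\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A fractional isoperimetric problem]{Maximality of balls via second variation\\ for a fractional isoperimetric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest fractional perimeter that a set of given perimeter can have, a question raised by Maz'ya and recently answered in the plane. We show that in $\R^3$ balls are the only maximizers among all sets of finite perimeter, for every order $s\in(0,1)$, and that the deficit controls the classical isoperimetric deficit with the explicit constant $(1-s)^2$. This gives a stability estimate, quadratic in the Fraenkel asymmetry, and the best constant in an embedding of $BV(\R^3)$ into a fractional Sobolev space. In higher dimension we prove the maximality of balls for small $s$.
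\end{abstract}
\maketitle

\section{Introduction}

The fractional perimeter of order $s\in(0,1)$ of a set $E\subset\R^N$ is
$$
P_s(E):=\int_E\int_{\R^N\setminus E}\frac{dx\,dy}{|x-y|^{N+s}}\,.
$$
It is the energy behind nonlocal minimal surfaces \cite{CRS}. After renormalization it tends to the volume as $s\to0$ and to the perimeter $P(E)$ as $s\to1$, see \cite{MS,Da}.

The comparison with the volume is well understood. Balls minimize $P_s$ among sets of given measure \cite{AL,FS}, and they do so in a sharp quantitative way \cite{F2M3}. The comparison with the perimeter reads
\begin{equation}\label{mazya}
P_s(E)\le C\,P(E)^{\frac{N-s}{N-1}}\,,
\end{equation}
and the first problem in Maz'ya's list \cite{Ma} asks for the best constant $C$. The natural candidates for equality are balls. Symmetrization does not help here, since it lowers both sides of \eqref{mazya}. As in the models of phase separation, a local attractive term competes with a nonlocal repulsive one.

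Di Castro, Novaga, Ruffini and Valdinoci \cite{DNRV} considered the analogous comparison between $P_s$ and $P_t$, with $s<t$. They proved that optimal sets exist, and that balls minimize a weighted difference of the two perimeters when the volume is small. Alberti, Cozzi, Massaccesi and Mirmina \cite{ACMM} proved that the ball is stable among nearly spherical sets, and conjectured that a quantitative inequality holds for all sets. The closest result to ours is due to Lin, Yang, Yang, Yuan and Zhang \cite{LY}, who solved Maz'ya's problem for $N=2$ by means of a sharp inequality for the chords of convex bodies. In the plane the convex hull of a connected set has no larger perimeter, but this fails for $N\ge3$. To our knowledge the best constant in \eqref{mazya} was not known in any of these dimensions.

We solve the problem for $N=3$. Given a set $E$ of finite perimeter, with $0<|E|<\infty$, we denote by $B_E$ a ball with the \emph{same perimeter} as $E$. By the isoperimetric inequality $|E|\le|B_E|$, with equality only for balls. Our main result is the following.

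\begin{theorem}\label{th:main}
Let $s\in(0,1)$ and let $E\subset\R^3$ be a set of finite perimeter, with $0<|E|<\infty$. Then
\begin{equation}\label{main}
\frac{P_s(E)}{P_s(B_E)}\le 1-(1-s)^2\Bigl(1-\frac{|E|}{|B_E|}\Bigr)\,.
\end{equation}
In particular
\begin{equation}\label{sharp}
P_s(E)\le C_s\,P(E)^{\frac{3-s}2}\,,\qquad C_s:=\frac{2\,\pi^{\frac{1+s}2}}{s(1-s)(3-s)}\,,
\end{equation}
and equality holds in \eqref{sharp} if and only if $E$ is a ball, up to a null set.
\end{theorem}

No convexity, connectedness or regularity is required. Moreover, \eqref{main} turns every stability estimate for the classical isoperimetric inequality into one for \eqref{sharp}. For instance, in terms of the Fraenkel asymmetry
$$
\alpha(E):=\min\Bigl\{\frac{|E\triangle B_r(x)|}{|E|}:\ x\in\R^N,\ |B_r|=|E|\Bigr\}\,,
$$
we obtain in $\R^3$ the endpoint case $t=1$ of the inequality expected in \cite{ACMM}.

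\begin{corollary}\label{cor:quant}
There is a universal constant $c>0$ such that, for $s$ and $E$ as in Theorem~\ref{th:main},
$$
P_s(E)\le C_s\,P(E)^{\frac{3-s}2}\bigl(1-c\,(1-s)^2\alpha(E)^2\bigr)\,.
$$
The exponent $2$ of $\alpha(E)$ cannot be lowered.
\end{corollary}

For $N\ge4$ our result is only partial: we treat small values of $s$, and the remaining ones are left open.

\begin{theorem}\label{th:high}
For every $N\ge2$ there exists $s_0=s_0(N)>0$ such that, if $0<s\le s_0$ and $E\subset\R^N$ has finite perimeter and $0<|E|<\infty$, then
$$
\frac{P_s(E)}{P_s(B_E)}\le\Bigl(\frac{|E|}{|B_E|}\Bigr)^{\frac{1-s}N}\,.
$$
Hence, for these $s$, balls are the only optimal sets in \eqref{mazya}.
\end{theorem}

Let us outline the proofs. The guiding idea for Theorem~\ref{th:high} comes from the work of Acerbi, Fusco and Morini \cite{AFM} on the Ohta--Kawasaki energy: one trades the constraint for a penalization, and then promotes the positivity of the second variation to a quantitative inequality for rough competitors. In \cite{AFM}, as in \cite{CL}, the promotion is achieved by applying regularity theory to the minimizers of the penalized problem. This is how we prove Theorem~\ref{th:high}. That argument reaches only competitors close to the ball, which is why a small parameter is needed.

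To cover all $s$ in $\R^3$, we use a pointwise calibration argument. We penalize the perimeter constraint quadratically, because $P(E)^2$ is an integral over pairs of boundary points. The volume and an upper bound for $P_s$ are integrals over those pairs that bound a chord of $E$. After adding a null Lagrangian, the penalized energy becomes the integral of a function $L$ of the distance between the two points and of the two normals. We determine the null Lagrangian by asking that the pairs lying on a sphere be critical points of $L$. The second variation of $L$ at these points turns out to be positive, and a monotonicity argument shows that they are global minima (Theorem~\ref{th:point}). Finally, the pairs that do not bound a chord are controlled by the penalization alone. This is what allows us to avoid any reduction to convex sets.

The integral geometric ingredients are classical. For the expression of $P_s$ through chords see \cite{Lu}, and \cite{Sa} for the background. The null Lagrangian is a form of Pleijel's identity \cite{Pl,Am}. Double integrals over the boundary were used to prove the planar isoperimetric inequality by Pleijel, by Banchoff and Pohl \cite{BP} and by H\'elein \cite{He}, whose calibration is based on the reflection of the normal that appears in \eqref{split}.

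Section~\ref{sec:not} contains the notation, the integral identities and the known results that we use. In Section~\ref{sec:second} we construct $L$ and prove its pointwise minimality. Theorem~\ref{th:main} and Corollary~\ref{cor:quant} are deduced in Section~\ref{sec:global}, and applied in Section~\ref{sec:appl} to a Sobolev inequality. Section~\ref{sec:high} deals with higher dimensions. Two computations are postponed to the Appendix.

\section{Notation and auxiliary results}\label{sec:not}

Throughout the paper $q:=1-s$, and $\sigma$ denotes the surface measure. We refer to \cite{Mag} for sets of finite perimeter. We shall use that every such set $E$ of finite measure is the $L^1$ limit of smooth bounded open sets $E_h$ with $P(E_h)\to P(E)$. By Fatou's lemma, $P_s(E)\le\liminf_hP_s(E_h)$.

Let $E\subset\R^3$ be a smooth bounded open set. Given two distinct points $x,y\in\pa E$, with outer unit normals $\nu$ and $\nu'$, we set
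$$
r:=|y-x|\,,\qquad e:=\frac{y-x}{r}\,,\qquad a:=-\nu\cdot e\,,\qquad b:=\nu'\cdot e\,.
$$
The components of the normals orthogonal to $e$ are $\tau:=\nu+ae$ and $\tau':=\nu'-be$. The reflection of $\nu$ across $e^\perp$ is $\nu^*:=\tau+ae$. Thus
\begin{equation}\label{refl}
1-ab-\tau\cdot\tau'=\tfrac12|\nu'-\nu^*|^2\,.
\end{equation}
We denote by $\V$ the set of pairs $(x,y)$ such that the open segment from $x$ to $y$ is contained in $E$. On $\V$ we have $a,b\ge0$. Exchanging $x$ and $y$ preserves $\V$ and exchanges $a$ and $b$. Double integrals over pairs are always taken with respect to $d\sigma(x)\,d\sigma(y)$. For $\chi\in C([0,\infty))$ we set
$$
\C_\chi(E):=\iint_\V\chi(r)\,\frac{ab}{r^2}\,.
$$

\begin{lemma}\label{lm:chords}
Let $E\subset\R^3$ be a smooth bounded open set. For every $\Gamma\in C([0,1])$
\begin{equation}\label{angles}
\iint_\V\Gamma(a)\frac{ab}{r^2}=\iint_\V\Gamma(b)\frac{ab}{r^2}=2\pi P(E)\int_0^1\Gamma(t)\,t\,dt\,.
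\end{equation}
Moreover
\begin{equation}\label{moments}
\C_{r}(E)=4\pi|E|\,,\qquad \C_{r^q}(E)\ge sq\,P_s(E)\,,
\end{equation}
and the last inequality is an equality if $E$ is convex.
\end{lemma}

\begin{proof}
Fix $x\in\pa E$. For $e\in\Sp^2$ with $a=-\nu\cdot e>0$, let $\ell(x,e):=\inf\{t>0:x+te\notin E\}$. The map $y\mapsto e$ is one-to-one on $\{y:(x,y)\in\V\}$ and has Jacobian $b/r^2$. Its image contains $\{a>0\}$ and is contained in $\{a\ge0\}$. Hence, by the area formula, for every continuous function $\Phi$
\begin{equation}\label{area}
\iint_\V\Phi(r,a)\frac{ab}{r^2}=\int_{\pa E}\int_{\{a>0\}}\Phi(\ell(x,e),a)\,a\,d\sigma(e)\,d\sigma(x)\,.
\end{equation}
Taking $\Phi=\Gamma(a)$ and using the symmetry of $\V$, we get \eqref{angles}.

Now fix $e$, and for $z\in E$ let $\rho(z,e):=\inf\{t>0:z+te\notin E\}$. The map $(x,t)\mapsto x+te$ is one-to-one on the set where $x\in\pa E$, $a>0$ and $0<t<\ell(x,e)$, and has Jacobian $a$. By Sard's theorem its image is almost all of $E$. Since $\rho(x+te,e)=\ell(x,e)-t$, we have
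$$
|E|=\int_{\pa E\cap\{a>0\}}\ell\,a\,d\sigma(x)\,,\qquad
\int_E\rho(z,e)^{-s}\,dz=\frac1q\int_{\pa E\cap\{a>0\}}\ell^{q}a\,d\sigma(x)\,.
$$
On the other hand, in polar coordinates,
$$
P_s(E)=\int_E\int_{\Sp^2}\int_0^\infty\frac{\chi_{\R^3\setminus E}(z+te)}{t^{1+s}}\,dt\,d\sigma(e)\,dz\le\frac1s\int_{\Sp^2}\int_E\rho(z,e)^{-s}\,dz\,d\sigma(e)\,,
$$
with equality if $E$ is convex. Integrating the previous two identities over $e$ and using \eqref{area}, we obtain \eqref{moments}.
\end{proof}

In Sections~\ref{sec:second} and \ref{sec:global} the reference set is the ball $B\subset\R^3$ of \emph{diameter one} centered at the origin. On $\pa B$ we have $\nu=2x$ and $\nu'=2y$. So every pair of distinct points belongs to $\V$ and satisfies
\begin{equation}\label{sphere}
a=b=r\in(0,1]\,,\qquad\nu'=\nu^*\,.
\end{equation}
In particular, \eqref{angles} with $\Gamma(t)=t^q$ and \eqref{moments} give
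\begin{equation}\label{ball}
P(B)=\pi\,,\qquad|B|=\frac\pi6\,,\qquad P_s(B)=\frac{2\pi^2}{sq(q+2)}\,.
\end{equation}

The next identity involves all pairs, not only those in $\V$. It is proved in the Appendix.

\begin{lemma}\label{lm:null}
Let $f\in C^1([0,\infty))$ and $p(r):=rf'(r)$. Assume that $p$ is locally Lipschitz and that $|f(r)|+|p(r)|\le Cr^2$. Then for every smooth bounded open set $E\subset\R^3$
$$
\iint_{\pa E\times\pa E}\frac{2f(r)\,ab-p(r)\,\tau\cdot\tau'}{r^2}=0\,.
$$
\end{lemma}

We end the section with three known results, valid for every $N\ge2$. For $u\in C^1(\Sp^{N-1})$ with $|u|\le\frac12$ we write $F_u:=\{tx:x\in\Sp^{N-1},\ 0\le t<1+u(x)\}$.

\begin{theorem}[\cite{FMP}]\label{th:FMP}
There is $c(N)>0$ such that, if $0<|E|=|B_r|<\infty$, then $P(E)\ge P(B_r)\bigl(1+c(N)\alpha(E)^2\bigr)$.
\end{theorem}

\begin{theorem}[\cite{Fu}]\label{th:fuglede}
There are $\delta(N),c(N)>0$ such that, if $\|u\|_{C^1}\le\delta(N)$, $|F_u|=|B_1|$ and $F_u$ has barycenter at the origin, then
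$$
P(F_u)-P(B_1)\ge c(N)\|\nabla u\|^2_{L^2(\Sp^{N-1})}\,.
$$
\end{theorem}

The third result follows from the density estimates and the regularity theory for almost minimal boundaries \cite{Ta}. See \cite{CL} and \cite[Theorem 4.2]{AFM} for its use in this form.

\begin{theorem}\label{th:reg}
Let $\omega,r_0>0$ and let $F_h\subset\R^N$ be sets of finite perimeter such that
\begin{equation}\label{almost}
P(F_h;B_r(x))\le P(G;B_r(x))+\omega\,r^{N-\frac12}
\end{equation}
whenever $r\le r_0$ and $F_h\triangle G\Subset B_r(x)$. If $|F_h\triangle B_1|\to0$, then for $h$ large $F_h=F_{u_h}$ up to a null set, with $u_h\to0$ in $C^1(\Sp^{N-1})$.
\end{theorem}

\section{Second variation and pointwise minimality}\label{sec:second}

In this section and in the next two, $N=3$. We set
\begin{equation}\label{psi}
\psi(r):=\frac{q+2}{q}\,r^q-3q\,r\,.
\end{equation}
By \eqref{moments}, Theorem~\ref{th:main} will follow if we show that $B$ maximizes $\C_\psi$ among sets of perimeter $\pi$. We remove this constraint by introducing the penalized functional
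\begin{equation}\label{J}
J(E):=s\,P(E)^2+\lambda P(E)-\C_\psi(E)\,,
\end{equation}
where $\lambda$ will be chosen later. Lemmas~\ref{lm:chords} and \ref{lm:null} allow us to write $J$ as a double integral in many ways, depending on two functions $f$ and $\Gamma$. The corresponding integrands, up to the factor $r^{-2}$, are
\begin{align*}
L_0&:=s\,r^2+2f(r)\,ab-p(r)\,\tau\cdot\tau'&&\text{outside }\V\,,\\
L&:=L_0+ab\Bigl(\frac{\Gamma(a)+\Gamma(b)}2-\psi(r)\Bigr)&&\text{on }\V\,,
\end{align*}
with $p=rf'$. From now on we regard $L_0$ and $L$ as functions of $r>0$ and of three arbitrary unit vectors $e,\nu,\nu'$, with the restriction $a,b\ge0$ in the case of $L$.

The condition $\pa_rL=0$ at the configurations \eqref{sphere} is the linear equation
\begin{equation}\label{EL}
\bigl((1-r^2)\,p\bigr)'=2s\,r-r^2\psi'(r)\qquad\text{for }0<r<1\,.
\end{equation}
This dictates the following choice. We define
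$$
k(r):=\begin{cases}\dfrac{s+qr-r^q}{1-r^2}&\text{if }0\le r<1\,,\\[2mm] 0&\text{if }r\ge1\,,\end{cases}
\qquad m(r):=s-k(r)\,,
$$
and
\begin{equation}\label{choice}
p(r):=r^2k(r)\,,\qquad f(r):=\int_0^rt\,k(t)\,dt\,,\qquad\Gamma(c):=2\int_0^c\frac{m(t)}t\,dt\,.
\end{equation}
Since $(1-r^2)p=sr^2+qr^3-r^{q+2}$ on $(0,1)$, equation \eqref{EL} holds. Since $m(t)=O(t^q)$ as $t\to0$, the function $\Gamma$ is continuous on $[0,1]$.

\begin{lemma}\label{lm:k}
The function $k$ is continuous on $[0,\infty)$ and decreases strictly from $s$ to $0$ on $[0,1]$. The function $p=rf'$ is Lipschitz, and
\begin{equation}\label{bounds}
0\le p(r)\le s\,r^2\,,\qquad0\le2f(r)\le s\,r^2\qquad\text{for all }r\ge0\,.
\end{equation}
Moreover, for all $a,b\in[0,1]$,
\begin{equation}\label{logconv}
ab\Bigl(\frac{\Gamma(a)+\Gamma(b)}2-\Gamma(\sqrt{ab})\Bigr)\ge0\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $n(r):=s+qr-r^q$ is strictly convex, with $n(0)=s$ and $n(1)=n'(1)=0$. Therefore $n(r)/(1-r)$ is positive and decreasing on $[0,1)$, and it extends smoothly to $r=1$ with value zero. The same is true of $k$, which is obtained by dividing by $1+r$. This gives \eqref{bounds}. It also gives the Lipschitz continuity of $p$, because $k'(r)=O(r^{q-1})$ near the origin.

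Finally, the derivative of $t\mapsto\Gamma(\exp t)$ is $2m(\exp t)$, which is nondecreasing. So this function is convex, and \eqref{logconv} follows.
\end{proof}

We now separate the dependence of $L$ on the normals from its dependence on the distance. Set
$$
A(r):=s\,r^2-p(r)=r^2m(r)\,,\qquad D(r):=2f(r)+p(r)-\psi(r)\,,
$$
$$
M(r,c):=A(r)+c^2\bigl(D(r)+\Gamma(c)\bigr)\,.
$$
By \eqref{refl}, for $a,b\geq0$ and $c:=\sqrt{ab}$ we have the identity
\begin{equation}\label{split}
L=\frac{p(r)}2\,|\nu'-\nu^*|^2+ab\Bigl(\frac{\Gamma(a)+\Gamma(b)}2-\Gamma(c)\Bigr)+M(r,c)\,.
\end{equation}

\begin{lemma}\label{lm:M}
For all $r>0$ and $c\in[0,1]$ we have $M(r,c)\ge0$. Moreover $M(c,c)=0$ for all $c\in(0,1]$.
\end{lemma}

\begin{proof}
If $c=0$, then $M=A\ge0$ by \eqref{bounds}. So let $c\in(0,1]$. On $(0,1)$, since $f'=p/r$, equation \eqref{EL} gives
\begin{equation}\label{AD}
A'+r^2D'=2s\,r-r^2\psi'-\bigl((1-r^2)p'-2rp\bigr)=0\,.
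\end{equation}
Hence, on the same interval,
$$
(m+D+\Gamma)'=m'-\frac{(r^2m)'}{r^2}+\frac{2m}r=0\,.
$$
The functions $m$, $D$ and $\Gamma$ are continuous and vanish at the origin. Thus $m+D+\Gamma=0$ on $[0,1]$, that is, $M(c,c)=0$.

It remains to show that $M(\cdot,c)$ attains its minimum at $r=c$. By \eqref{AD},
\begin{equation}\label{dM}
\pa_rM(r,c)=A'(r)\Bigl(1-\frac{c^2}{r^2}\Bigr)\qquad\text{for }0<r<1\,,
\end{equation}
and $A'=2rm+r^2m'>0$ there, by Lemma~\ref{lm:k}. For $r>1$ we have $p=0$ and $f$ is constant, while $\psi'(r)\le\psi'(1)=2s$ by concavity. Hence
$$
\pa_rM(r,c)=2s\,r-c^2\psi'(r)\ge2s\,(r-c^2)>0\qquad\text{for }r>1\,.
$$
So the continuous function $M(\cdot,c)$ decreases on $(0,c)$ and increases on $(c,\infty)$.
\end{proof}

\begin{remark}\label{rm:second}
Formula \eqref{split} displays the second variation of $L$ at a configuration \eqref{sphere} with $0<r<1$. The first term is nondegenerate in $\nu'-\nu^*$, because $p(r)>0$. The third is nondegenerate in $r-c$, because $\pa^2_rM(c,c)=2A'(c)/c>0$ by \eqref{dM}. Thus the second variation vanishes only in the directions tangent to the family \eqref{sphere}. These play the role that translations have in \cite{AFM}.
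\end{remark}

We can now prove that this local minimality is in fact global.

\begin{theorem}\label{th:point}
With the choice \eqref{choice}, the following hold for all $r>0$ and all unit vectors $e,\nu,\nu'$:
\begin{itemize}
\item[(i)] $L_0\ge0$;
\item[(ii)] if $a,b\ge0$, then $L\ge0$;
\item[(iii)] if \eqref{sphere} holds, then $L=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $a^2+|\tau|^2=b^2+|\tau'|^2=1$, we have $|a||b|+|\tau||\tau'|\le1$. Hence, by \eqref{bounds},
$$
\bigl|2f(r)\,ab-p(r)\,\tau\cdot\tau'\bigr|\le s\,r^2\bigl(|a||b|+|\tau||\tau'|\bigr)\le s\,r^2\,,
$$
which is (i). If $a,b\ge0$, the three terms in \eqref{split} are nonnegative by Lemmas~\ref{lm:k} and \ref{lm:M}. Under \eqref{sphere} we have $c=r$, and all three vanish.
\end{proof}

\section{Pointwise minimality implies global minimality}\label{sec:global}

We fix the multiplier in \eqref{J} by setting $\lambda:=2\pi\int_0^1\Gamma(t)\,t\,dt$.

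\begin{proposition}\label{pr:J}
For every smooth bounded open set $E\subset\R^3$ we have $J(E)\ge0=J(B)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:k}, the function $f$ in \eqref{choice} satisfies the assumptions of Lemma~\ref{lm:null}. Therefore
$$
\iint_{\pa E\times\pa E}\frac{L_0}{r^2}=s\,P(E)^2\,.
$$
By \eqref{angles} and the definition of $\C_\psi$,
$$
\iint_\V\frac{L-L_0}{r^2}=\lambda P(E)-\C_\psi(E)\,.
$$
All these integrals converge absolutely, by \eqref{bounds} and \eqref{area}. Adding the two identities we get
$$
J(E)=\iint_\V\frac L{r^2}+\iint_{(\pa E\times\pa E)\setminus\V}\frac{L_0}{r^2}\,.
$$
Both terms are nonnegative by Theorem~\ref{th:point}. If $E=B$, the first vanishes by Theorem~\ref{th:point}(iii), and the second is an integral over a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1.} Let $E$ be smooth, bounded and open. Since \eqref{main} is scale invariant, we may assume that $P(E)=\pi$, so that $B_E=B$. Then Proposition~\ref{pr:J} gives $\C_\psi(E)\le\C_\psi(B)$. By \eqref{psi} and \eqref{moments}, which holds with equality for $B$, it follows that
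$$
s(q+2)P_s(E)-12\pi q\,|E|\le s(q+2)P_s(B)-12\pi q\,|B|\,.
$$
By \eqref{ball} we have $s(q+2)P_s(B)=2\pi^2/q$ and $12\pi q\,|B|=2\pi^2q$. Dividing by $2\pi^2/q$ we obtain
$$
\frac{P_s(E)}{P_s(B)}-q^2\frac{|E|}{|B|}\le1-q^2\,,
$$
which is \eqref{main}.

\emph{Step 2.} For a general $E$, we apply Step 1 to the smooth approximations $E_h$ recalled at the beginning of Section~\ref{sec:not}. The quantities $|E_h|$, $|B_{E_h}|$ and $P_s(B_{E_h})$ converge to the corresponding ones for $E$, and $P_s$ is lower semicontinuous. So \eqref{main} holds for $E$.

By \eqref{ball} and scaling, $P_s(B_E)=C_sP(E)^{(3-s)/2}$. Hence \eqref{sharp} follows from \eqref{main} and $|E|\le|B_E|$. Equality in \eqref{sharp} forces $|E|=|B_E|$, and then $E$ is a ball.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quant}]
Let $|B_r|=|E|$ and $\delta:=P(E)/P(B_r)-1$, so that $|E|/|B_E|=(1+\delta)^{-3/2}$. By Theorem~\ref{th:FMP} and the bound $\alpha(E)\le2$, we have $1-|E|/|B_E|\ge c\,\alpha(E)^2$. The estimate now follows from \eqref{main}.

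For the optimality of the exponent, recall that $P_s(E)\ge P_s(B_r)$ by \cite{AL,FS}. Thus
\begin{equation}\label{reverse}
\frac{P_s(E)}{P_s(B_E)}\ge\Bigl(\frac{|E|}{|B_E|}\Bigr)^{\frac{3-s}3}\ge\frac{|E|}{|B_E|}\,.
\end{equation}
For the ellipsoid with semiaxes $1+t$, $1$, $1$ and $t\to0$, the asymmetry is of order $t$, while $1-|E|/|B_E|=O(t^2)$.
\end{proof}

\begin{remark}
Together, \eqref{main} and \eqref{reverse} show that the two deficits are equivalent:
$$
(1-s)^2\Bigl(1-\frac{|E|}{|B_E|}\Bigr)\le1-\frac{P_s(E)}{P_s(B_E)}\le1-\frac{|E|}{|B_E|}\,.
$$
In particular the constant in \eqref{main} is asymptotically optimal as $s\to0$. We do not claim that it is optimal for fixed $s$.
\end{remark}

\section{Application: a sharp Sobolev inequality}\label{sec:appl}

The constant in \eqref{mazya} governs the embedding of $BV$ into a fractional Sobolev space, see \cite{Ma}. We include the standard deduction.

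\begin{corollary}
Let $s\in(0,1)$ and $\gamma:=\frac{3-s}2$. For every $u\in BV(\R^3)$
$$
\Bigl(\int_{\R^3}\int_{\R^3}\frac{|u(x)-u(y)|^\gamma}{|x-y|^{3+s}}\,dx\,dy\Bigr)^{\frac1\gamma}\le(2C_s)^{\frac1\gamma}\,|Du|(\R^3)\,.
$$
Equality holds for the characteristic functions of balls, and the constant cannot be lowered even for $u\in C^\infty_c(\R^3)$.
\end{corollary}

\begin{proof}
Set $E_t:=\{u>t\}$ for $t>0$ and $E_t:=\{u\le t\}$ for $t<0$. These sets have finite measure, and
$$
|u(x)-u(y)|=\int_\R|\chi_{E_t}(x)-\chi_{E_t}(y)|\,dt\,.
$$
Since $\gamma>1$, by Minkowski's integral inequality and \eqref{sharp} the left-hand side of the statement is at most
$$
\int_\R\bigl(2P_s(E_t)\bigr)^{\frac1\gamma}\,dt\le(2C_s)^{\frac1\gamma}\int_\R P(E_t)\,dt\,.
$$
The last integral equals $|Du|(\R^3)$ by the coarea formula. For $u=\chi_B$ all the inequalities are equalities. The last assertion follows by mollifying $\chi_B$ and using Fatou's lemma.
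\end{proof}

\section{The problem in higher dimension}\label{sec:high}

Let us first indicate where the previous construction uses $N=3$. In dimension $N$, with penalization $wP(E)^2$ and $\psi(r)=r^q/q$, the analogue of \eqref{EL} is
$$
\bigl((1-r^2)^{\frac{N-1}2}p\bigr)'=(1-r^2)^{\frac{N-3}2}\bigl((N-1)\,w\,r^{N-2}-r^{q+1}\bigr)\,,\qquad p(0)=0\,.
$$
If $N\ge4$, then $p<0$ near the origin for every $w$. The pointwise second variation is then negative under rotations of $\nu'$ about the chord. We therefore return to the second variation of the functional itself and follow the scheme of \cite{AFM}.

In this section $C$ denotes positive constants that depend only on $N$. The proof of the following lemma is given in the Appendix.

\begin{lemma}\label{lm:near}
Let $0<s\le\frac12$ and $u\in C^1(\Sp^{N-1})$, with $|u|\le\frac12$ and $|F_u|=|B_1|$. Then
$$
P_s(F_u)-P_s(B_1)\le C\|\nabla u\|^2_{L^2(\Sp^{N-1})}\,.
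$$
\end{lemma}

For fixed $s$, the next statement is the counterpart for the classical perimeter of the small volume theorem of \cite{DNRV}. What matters here is that the constant stays bounded as $s\to0$, although $P_s(B_1)$ is of order $1/s$.

\begin{proposition}\label{pr:lin}
For all $0<s\le\frac12$ and all sets $E\subset\R^N$ of finite perimeter with $|E|=|B_1|$,
$$
P_s(E)-P_s(B_1)\le C\bigl(P(E)-P(B_1)\bigr)\,.
$$
\end{proposition}

\begin{proof}
\emph{Step 1.} We first remove the divergent part of $P_s$. For $F$ of finite measure write
$$
P_s(F)=R_s(F)+\frac{P(B_1)}s\,|F|\,,\qquad R_s:=S_s-T_s\,,
$$
where
\begin{align*}
S_s(F)&:=\frac12\iint_{|x-y|<1}\frac{|\chi_F(x)-\chi_F(y)|}{|x-y|^{N+s}}\,dx\,dy\,,\\
T_s(F)&:=\iint_{|x-y|\ge1}\frac{\chi_F(x)\chi_F(y)}{|x-y|^{N+s}}\,dx\,dy\,.
\end{align*}
We have $|F\triangle(F+z)|\le\min\{|z|P(F),2|F|\}$ and $s\le\frac12$. Hence, for every $\rho\in(0,1]$,
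\begin{equation}\label{S}
S_s(F)\le CP(F)\,,\qquad S_s(F)\le C\bigl(\rho^{\frac12}P(F)+\rho^{-\frac12}|F|\bigr)\,.
\end{equation}
Moreover $0\le T_s(F)\le|F|^2$, and
\begin{equation}\label{R}
|R_s(F)-R_s(G)|\le S_s(F\triangle G)+(|F|+|G|)\,|F\triangle G|\,.
\end{equation}
Finally, the homogeneity of $P_s$ gives, for $\mu>0$,
\begin{equation}\label{scal}
R_s(\mu F)=\mu^{N-s}R_s(F)+P(B_1)\,|F|\,\mu^N\,\frac{\mu^{-s}-1}s\,.
\end{equation}

\emph{Step 2.} If the statement is false, there are $s_h\in(0,\frac12]$, $\e_h\to0^+$ and sets $E_h$ with $|E_h|=|B_1|$ such that $J_h(E_h)<J_h(B_1)$, where
$$
J_h(F):=P(F)-\e_hR_{s_h}(F)+2N\bigl||F|-|B_1|\bigr|\,.
$$
The inequality is strict. So, by approximation and rescaling, we may assume that $E_h$ is contained in some ball $K_h$.

By \eqref{S},
\begin{equation}\label{coerc}
J_h(F)\ge(1-C\e_h)P(F)+2N\bigl||F|-|B_1|\bigr|\,.
\end{equation}
By \eqref{S} and \eqref{R}, the functional $R_{s_h}$ is continuous along $L^1$-convergent sequences with bounded perimeters. Hence for $h$ large $J_h$ has a minimizer $F_h$ among the subsets of $K_h$, and
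$$
J_h(F_h)<J_h(B_1)=P(B_1)+o(1)\,.
$$
The isoperimetric inequality implies $P(F)\ge P(B_1)-N\bigl||F|-|B_1|\bigr|$. Combining this with \eqref{coerc}, we find that $|F_h|\to|B_1|$ and $P(F_h)\to P(B_1)$. By Theorem~\ref{th:FMP}, after translating $F_h$ and $K_h$, we have $|F_h\triangle B_1|\to0$.

\emph{Step 3.} We claim that \eqref{almost} holds for $h$ large, with $r_0=1$ and $\omega=C$. Let $U:=B_r(x)$ with $r\le1$, let $F_h\triangle G\Subset U$, and set $G':=G\cap K_h$. Then $F_h\triangle G'\Subset U$, and $P(G';U)\le P(G;U)$ because $K_h$ is convex. Also,
$$
P(F_h\triangle G')\le P(F_h;U)+P(G';U)\,.
$$
From $J_h(F_h)\le J_h(G')$, \eqref{R} and \eqref{S} with $\rho=r$, we get
$$
P(F_h;U)\le P(G;U)+C\e_hr^{\frac12}\bigl(P(F_h;U)+P(G;U)\bigr)+Cr^{N-\frac12}\,.
$$
Choosing $G=F_h\setminus B_{r'}(x)$ and letting $r'\uparrow r$, we obtain $P(F_h;U)\le Cr^{N-1}$ for $h$ large. In proving \eqref{almost} we may assume that $P(G;U)\le P(F_h;U)$. The last two estimates then give the claim.

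\emph{Step 4.} By Theorem~\ref{th:reg} the sets $F_h$ are equibounded for $h$ large, so their barycenters $x_h$ tend to zero. Let $\widetilde F_h:=\mu_h(F_h-x_h)$, where $\mu_h\to1$ is such that $|\widetilde F_h|=|B_1|$. We have
$$
P(\widetilde F_h)-P(F_h)\le\bigl(N-1+o(1)\bigr)\bigl||F_h|-|B_1|\bigr|\,,
$$
and, by \eqref{scal},
$$
|R_{s_h}(\widetilde F_h)-R_{s_h}(F_h)|\le C\bigl||F_h|-|B_1|\bigr|\,.
$$
Therefore $J_h(\widetilde F_h)\le J_h(F_h)<J_h(B_1)$ for $h$ large.

Theorem~\ref{th:reg} applies also to $\widetilde F_h$, so $\widetilde F_h=F_{u_h}$ with $u_h\to0$ in $C^1$. By Theorem~\ref{th:fuglede} and Lemma~\ref{lm:near},
\begin{align*}
0>J_h(\widetilde F_h)-J_h(B_1)&=P(F_{u_h})-P(B_1)-\e_h\bigl(P_{s_h}(F_{u_h})-P_{s_h}(B_1)\bigr)\\
&\ge\bigl(c(N)-C\e_h\bigr)\|\nabla u_h\|^2_{L^2}\,.
\end{align*}
This is impossible for $h$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:high}]
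By scaling we may assume that $|E|=|B_1|$. Set $y:=P(E)/P(B_1)\ge1$. Keeping only the pairs with $|x-y|>2$ in the definition of $P_s$, we see that $P_s(B_1)\ge|B_1|P(B_1)2^{-s}/s$. Hence Proposition~\ref{pr:lin} gives
$$
\frac{P_s(E)}{P_s(B_1)}\le1+Cs\,(y-1)\le y\,,
$$
provided $s\le s_0:=\min\{\frac12,\frac1C\}$. Since $P_s(B_E)=y^{\frac{N-s}{N-1}}P_s(B_1)$ and $|E|/|B_E|=y^{-\frac N{N-1}}$, the conclusion follows.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lm:null}]
For $z\ne0$, with $r=|z|$ and $e=z/r$, consider the symmetric matrix
$$
K(z):=g_1(r)\,e\otimes e+g_2(r)\,(I-e\otimes e)\,,\qquad g_1:=-\frac{2f}{r^2}\,,\quad g_2:=-\frac p{r^2}\,.
$$
The integrand in the statement is $\nu\cdot K(y-x)\nu'$. The field $K$ is bounded, and locally Lipschitz away from the origin. Its divergence is
$$
\Bigl(g_1'+\frac2r\,(g_1-g_2)\Bigr)e=\Bigl(-\frac{2f'}{r^2}+\frac{4f}{r^3}-\frac{4f}{r^3}+\frac{2p}{r^3}\Bigr)e=0\,.
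$$
Fix $x\in\pa E$ and apply the divergence theorem to $y\mapsto K(y-x)\nu$ in $E\setminus\overline{B_\e(x)}$. The flux through $\pa B_\e(x)$ is $O(\e^2)$. Letting $\e\to0$ we get
$$
\int_{\pa E}\nu\cdot K(y-x)\nu'\,d\sigma(y)=0\,,
$$
and it remains to integrate with respect to $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:near}]
We use the expression of $P_s$ in polar coordinates from \cite[Section 2]{F2M3}. For distinct $x,y\in\Sp^{N-1}$ and $\beta,\beta'>0$ set
$$
\varphi(t,t'):=\frac{(tt')^{N-1}}{\bigl((t-t')^2+tt'|x-y|^2\bigr)^{\frac{N+s}2}}\,,\qquad
I(\beta,\beta'):=\int_0^\beta\int_{\beta'}^\infty\varphi\,dt'\,dt\,.
$$
With $v:=1+u$, the quantity $P_s(F_u)$ is the integral of $I(v(x),v(y))$ over $\Sp^{N-1}\times\Sp^{N-1}$. Comparing the domains of integration gives
$$
I(\beta,\beta')+I(\beta',\beta)=I(\beta,\beta)+I(\beta',\beta')+\int_{\beta'}^\beta\int_{\beta'}^\beta\varphi\,dt'\,dt\,.
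$$
By scaling, $\int_{\Sp^{N-1}}I(\beta,\beta)\,d\sigma(y)=\beta^{N-s}P_s(B_1)/P(B_1)$. Moreover $\varphi\le C|x-y|^{-N-\frac12}$ for $t,t'\in[\frac12,\frac32]$. Symmetrizing in $x$ and $y$, we obtain
$$
P_s(F_u)-P_s(B_1)\le\frac{P_s(B_1)}{P(B_1)}\int_{\Sp^{N-1}}\bigl(v^{N-s}-1\bigr)\,d\sigma+C\iint\frac{|u(x)-u(y)|^2}{|x-y|^{N+\frac12}}\,.
$$
By concavity $v^{N-s}-1\le\frac{N-s}N(v^N-1)$, so the first term is nonpositive by the volume constraint. The double integral is the squared $H^{3/4}(\Sp^{N-1})$ seminorm of $u$, which is bounded by $C\|\nabla u\|^2_{L^2}$.
\end{proof}

\end{document}
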